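\documentclass[12pt, a4paper]{amsart}

\usepackage{fullpage, amsmath, amsfonts, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mfp}{\mathfrak{p}}

\begin{document}

\title{Denseness in the theory of algebraic fields via quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anscombe, Dittmann and Fehm proved that a model of the theory of algebraic fields
is dense in each of its real and $p$-adic closures.
We give a short proof from weak approximation and the Hasse--Minkowski theorem.
\end{abstract}

\maketitle

\section{Introduction}

Each real or $p$-adic closure of a number field lies inside one of its completions,
and so its elements can be approximated by elements of the number field.
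For a non-archimedean ordering, or a $p$-valuation whose value group is larger than $\mathbb{Z}$,
this can fail: the field $\mathbb{Q}((t))$ is complete with respect to both of its orderings,
but contains no square root of $2$.
One would therefore like to know which fields behave like number fields in this respect.

Geometric local-global principles are one source of such fields.
Denseness in the relevant closures is due to Prestel \cite{Prestel} for pseudo real closed fields,
to Grob \cite{Grob} for pseudo $p$-adically closed fields,
and to Pop \cite{Pop} for pseudo classically closed fields.
Anscombe, Dittmann and Fehm found another source, in model theory.
The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{ADF}:

\begin{Theorem}\label{thm:main}
Let $F$ be a model of the theory of algebraic fields of characteristic zero.
\begin{enumerate}
\item For each ordering on $F$, the completion of $F$ is real closed,
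and $F$ is dense in its real closure.
\item For each $p$-valuation on $F$, of any $p$-rank, the completion of $F$ is $p$-adically closed,
and $F$ is dense in every $p$-adic closure.
\end{enumerate}
\end{Theorem}

Throughout, an \emph{algebraic field} is an algebraic extension of $\mathbb{Q}$,
and the hypothesis says that $F$ satisfies every sentence of the language of rings
that is true in all algebraic fields.
The difficulty is that the ordering or valuation is not part of this language.

The proof in \cite{ADF} shows that denseness forces the primes of a field to be independent,
deduces a uniform form of denseness from the approximation theorems of \cite{ADF1}
for compact spaces of primes,
and axiomatizes this using model completeness and a predicate for the holomorphy domain.
The predicate is then eliminated by means of Siegel's theorem on sums of squares
and its $p$-adic analogue \cite{ADF2},
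which rests on the arithmetic of central simple algebras of large prime degree.
A second argument for the $p$-adic case, in \cite[Remark 6.8]{ADF},
combines \cite{ADF2} with results of Darni\`ere and Chatzidakis.

We use none of these results, and we consider only one ordering or valuation of $F$ at a time.
Instead of axiomatizing denseness,
we write down a few sentences that hold in algebraic fields
and yield the textbook axioms for the completion to be real or $p$-adically closed.
These sentences are verified in number fields,
where ordinary weak approximation is available.
In the $p$-adic case they involve a formula that holds for all $p$-integral algebraic numbers
and forces integrality at the given valuation of $F$.
We obtain such a formula explicitly, for any $p$-rank, from the Hasse--Minkowski theorem.

Several ingredients have precedents.
A formula with the two properties just mentioned is provided by \cite[Proposition 4.5]{ADF2},
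by way of the reduced traces studied in \cite{Poonen, Dittmann}.
Detecting integrality through the Hasse--Minkowski theorem,
with universally quantified coefficients, is an idea of J.~Robinson \cite{Robinson},
and the norm one equation of a quaternion algebra was used for this purpose by Poonen \cite{Poonen}.
The equation $X^\ell=1+pW^\ell$ is the familiar definition of $\mathbb{Z}_p$ in $\mathbb{Q}_p$,
also attributed to Robinson,
and the products $(X^\ell-m)\Phi_\ell(X)$ are classical examples
of polynomials with a zero modulo every prime, cf.~\cite{BB, Sonn}.
Our sentences for orderings express instances of the uniform denseness of \cite{ADF},
compare \cite[Lemma 7.2]{ADF}.

\section{Statement of the key result}\label{sec:statement}

We fix some terminology, referring to \cite{EP, PR} for background.
All fields other than residue fields have characteristic zero.
The value group and residue field of a valued field $(F,v)$ are denoted $vF$ and $Fv$.
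We call $v$ a {\bf $p$-valuation} if $Fv$ is finite of characteristic $p$
and the interval $(0,v(p)]$ of $vF$ is finite.
The least positive element of $vF$ then generates a convex subgroup,
which we identify with $\mathbb{Z}$. In particular,
\begin{equation}\label{eq:indivisible}
 m\notin n\cdot vF\quad\text{for all integers }0<m<n.
\end{equation}
The group $vF$ is a {\bf $\mathbb{Z}$-group} if $vF/\mathbb{Z}$ is divisible.
The {\bf $p$-rank} of $v$ is $v(p)\cdot[Fv:\mathbb{F}_p]$.
A $p$-valued field is {\bf $p$-adically closed} if it has no proper $p$-valued algebraic extension
of the same $p$-rank,
and a {\bf $p$-adic closure} of $(F,v)$ is a $p$-adically closed algebraic extension of the same $p$-rank.

Besides the basic properties of real closures, henselizations and completions,
we rely on the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{Weak approximation} \cite[\S11]{OMeara}.
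A number field $K$ is dense in $\prod_{\mfp\in S}K_\mfp$ for every finite set $S$ of places.
\item[(F2)] \emph{Hasse--Minkowski} \cite[\S63, \S66]{OMeara}.
A non-degenerate quadratic form in $n$ variables over a number field $K$
represents $c\in K^\times$ if it does so over every $K_\mfp$.
It is isotropic over all but finitely many $K_\mfp$ if $n\geq3$,
and over all non-real $K_\mfp$ if $n\geq5$.
\item[(F3)] A valued field $(E,v)$ is henselian if and only if every polynomial
$X^n+X^{n-1}+\sum_{i=0}^{n-2}c_iX^i$ over $E$ with $n\geq 2$ and all $v(c_i)>0$
has a zero in $E$ \cite[Theorem 4.1.3]{EP}.
\item[(F4)] A $p$-valued field is $p$-adically closed if and only if
it is henselian and its value group is a $\mathbb{Z}$-group \cite[Theorem 3.1]{PR}.
\end{enumerate}

Given distinct prime numbers $p$ and $\ell$, let $\Phi_\ell=X^{\ell-1}+\dots+X+1$ and
$$
 P(W,X)=(X^\ell-1-pW^\ell)\,(X^\ell+pX+p\ell)\,(X^\ell-p)\,\Phi_\ell(X).
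$$
Let $\theta_{p,\ell}(w)$ be the following formula in the language of rings:
$$
 \forall a,b\neq0\;\;\exists x,z,y_1,y_2,y_3\;
 \big[\,P(w,x)=2p^2z\;\wedge\;(y_1^2-az^2)+b(y_2^2-ay_3^2)=1\,\big].
$$
An algebraic number $w$ is {\bf $p$-integral} if $v_\mfp(w)\geq0$ for all places $\mfp$ above $p$
of some (equivalently, every) number field containing $w$.

\begin{Proposition}\label{prop:key}
Let $p$ and $\ell$ be distinct prime numbers.
\begin{enumerate}
\item If $A$ is an algebraic field and $w\in A$ is $p$-integral, then $A\models\theta_{p,\ell}(w)$.
\item If $(F,v)$ is any $p$-valued field with $\ell>\max(v(p),\#Fv)$,
and $w\in F$ satisfies $F\models\theta_{p,\ell}(w)$, then $v(w)\geq0$.
\end{enumerate}
\end{Proposition}

Section \ref{sec:completions} contains two routine lemmas on completions.
Proposition \ref{prop:key} is proved in Section \ref{sec:integrality},
and Theorem \ref{thm:main} is deduced in Section \ref{sec:algebraic}.

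\section{Denseness and completions}\label{sec:completions}

Let $F$ be a field with an ordering or a $p$-valuation $v$,
and let $\hat F$ be its completion, see \cite{Hauschild} and \cite[Theorem 2.4.3]{EP}.
This is a complete ordered, respectively valued, extension in which $F$ is dense.
In the valued case it has the same value group and residue field as $F$.

\begin{Lemma}\label{lem:dense}
If $\hat F$ is real closed, respectively $p$-adically closed,
then $F$ is dense in every real closure, respectively $p$-adic closure,
for the given ordering or valuation.
\end{Lemma}

\begin{proof}
In the ordered case, the relative algebraic closure of $F$ in $\hat F$ is a real closure of $F$,
and real closures are unique up to isomorphism over $F$.
In the valued case, $\hat F$ is henselian and $vF=v\hat F$ is a $\mathbb{Z}$-group, by (F4).
Any $p$-adic closure $F'$ is henselian, so it contains a henselization $F^h$ of $F$.
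Since $F^h/F$ is immediate, $F^h$ is $p$-adically closed by (F4), and hence $F'=F^h$.
Finally, $F^h$ embeds into $\hat F$ over $F$ as a valued field.
\end{proof}

To produce zeros in $\hat F$ we use a standard continuity argument, cf.~\cite[Theorem 2.4.5]{EP}.
Let $C$ be an algebraic closure of $\hat F$.
In the valued case, let $|\cdot|$ be a prolongation of the valuation of $\hat F$ to $C$,
written multiplicatively.
In the ordered case, write $C=R(\sqrt{-1})$ with $R$ a real closure of $\hat F$,
and put $|s+t\sqrt{-1}|=\sqrt{s^2+t^2}\in R$.
If $c\in F$ and $x\in C$ is a zero of a monic polynomial of degree $n$
all of whose coefficients have absolute value at most $|c|$,
then the triangle inequality gives
\begin{equation}\label{eq:bound}
 |x|\leq|c|\ \text{ in the valued case},\qquad |x|\leq|nc|\ \text{ in the ordered case}.
\end{equation}
Thus $|F^\times|$ is cofinal in $|C^\times|$ and, taking inverses, also coinitial.
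So $C$ induces the given topology on $\hat F$, and $\hat F$, being complete, is closed in $C$.

\begin{Lemma}\label{lem:zero}
Let $g\in\hat F[X]$ be monic of degree $n\geq1$.
Suppose that for each $\varepsilon\in F^\times$ there are a monic $h\in F[X]$ of degree $n$ and $x\in F$
such that $h(x)$ and all coefficients of $g-h$ have absolute value at most $|\varepsilon|$.
Then $g$ has a zero in $\hat F$.
\end{Lemma}

\begin{proof}
Let $|\varepsilon|\leq1$.
The coefficients of $h(X)-h(x)$ are bounded independently of $\varepsilon$,
hence so is its zero $x$, by \eqref{eq:bound}.
From $g(x)=(g-h)(x)+h(x)$ we get $|g(x)|\leq|M\varepsilon|$,
with $M\in F^\times$ independent of $\varepsilon$.
So $g$ takes arbitrarily small values on $F$.
Now write $g=\prod_{i=1}^n(X-\alpha_i)$ over $C$.
If no $\alpha_i$ were in the closed set $\hat F$,
there would be $\delta\in F^\times$ with $|x-\alpha_i|\geq|\delta|$ for all $x\in F$ and all $i$.
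Then $|g(x)|\geq|\delta|^n$ for all $x\in F$, a contradiction.
\end{proof}

\section{Detecting integrality}\label{sec:integrality}

The Hasse--Minkowski theorem enters only through the next lemma,
which will serve for orderings as well as for $p$-valuations.

\begin{Lemma}\label{lem:HM}
Let $K$ be a number field,
and let $q$ be a non-degenerate quadratic form over $K$ in at least three variables which represents $1$.
Suppose that $h\in K[X]$ has a zero in every $K_\mfp$ over which $q$ is anisotropic.
Then for every $c\in K$ the equation
$$
 q(\mathbf{y})+c\,h(x)^2=1
$$
has a solution in $K$.
\end{Lemma}

\begin{proof}
The set $S$ of places at which $q$ is anisotropic is finite by (F2).
For $\mfp\in S$, the set of $x\in K_\mfp$ for which $1-c\,h(x)^2$ is a non-zero square is open,
and it contains a zero of $h$.
By (F1), some $x\in K$ lies in all of these sets.
Then $q$ represents $1-c\,h(x)^2$ over every $K_\mfp$:
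for $\mfp\in S$ because it represents $1$,
and for $\mfp\notin S$ because non-degenerate isotropic forms are universal.
Now apply (F2), or take $\mathbf{y}=0$ if $1-c\,h(x)^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
(1) Let $a,b\in A^\times$ and $K=\mathbb{Q}(a,b,w)$.
We claim that $P(w,X)$ has a zero in every $K_\mfp$.
If $\mfp$ is infinite, then $X^\ell-p$ has a zero.
If $\mfp$ lies above the prime number $r$, then by Hensel's lemma
it suffices to find a factor with $\mfp$-integral coefficients whose reduction has a simple zero.
\begin{itemize}
\item If $r=p$, take $X^\ell-1-pw^\ell$ and the zero $1$. Here we use that $w$ is $p$-integral.
\item If $r=\ell$, take $X^\ell+pX+p\ell$ and the zero $0$.
\item If $r\neq p,\ell$ and $\ell\nmid r-1$, take $X^\ell-p$,
as every element of $\mathbb{F}_r^\times$ is an $\ell$-th power.
\item If $r\neq p,\ell$ and $\ell\mid r-1$, take $\Phi_\ell$,
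as $\mathbb{F}_r^\times$ has an element of order $\ell$.
\end{itemize}
This proves the claim.
Lemma \ref{lem:HM}, with $q=Y_1^2+bY_2^2-abY_3^2$, $h=P(w,X)/(2p^2)$ and $c=-a$,
now gives the required $x,y_1,y_2,y_3$ and $z=h(x)$ in $K\subseteq A$.

(2) Put $e=v(p)$.
The map $s\mapsto s^2+s$ on the finite field $Fv$ sends both $0$ and $-1$ to $0$,
so it is not surjective.
Hence there is $u\in F$ with $v(u)\geq0$ such that the reduction of the form
$N(S,T)=S^2+ST+uT^2$ is anisotropic over $Fv$,
and therefore $v(N(s,t))=2\min(v(s),v(t))$ for all $s,t\in F$.
With $a=1-4u$ we have $s^2-at^2=N(s-t,2t)$, so
\begin{equation}\label{eq:norm}
 v(s^2-at^2)=2\min\big(v(s-t),v(2t)\big)\quad\text{for all }s,t\in F.
\end{equation}
Taking $(s,t)=(0,1)$ shows that $a\neq0$.
Choose $b\in F$ with $v(b)=1$,
and let $x,z,y_1,y_2,y_3$ be the elements provided by $\theta_{p,\ell}(w)$ for these $a$ and $b$.
By \eqref{eq:norm} and \eqref{eq:indivisible},
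the two summands in $(y_1^2-az^2)+b(y_2^2-ay_3^2)=1$ have different values,
so both values are non-negative.
By \eqref{eq:norm} again, $v(2z)\geq0$, that is,
\begin{equation}\label{eq:large}
 v(P(w,x))\geq2e.
\end{equation}
Suppose that $v(w)<0$. We bound the values of the factors of $P(w,x)$.
\begin{itemize}
\item Since $0<e<\ell$, the value $v(1+pw^\ell)=e+\ell v(w)$ is negative,
and it differs from $v(x^\ell)$ by \eqref{eq:indivisible}.
Hence $v(x^\ell-1-pw^\ell)<0$.
\item Both $x^\ell+px+p\ell$ and $x^\ell-p$ have value $\ell v(x)\leq 0$ if $v(x)\leq0$,
and value $e$ if $v(x)>0$.
\item We have $v(\Phi_\ell(x))\leq0$.
Otherwise $v(x)\geq0$ and the residue of $x$ has order $\ell$ in $(Fv)^\times$,
contrary to $\ell>\#Fv$.
\end{itemize}
Adding up gives $v(P(w,x))<2e$, which contradicts \eqref{eq:large}.
\end{proof}

\section{Models of the theory of algebraic fields}\label{sec:algebraic}

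Let $F$ be a model of the theory of algebraic fields.
By Lemma \ref{lem:dense}, only the assertions of Theorem \ref{thm:main} about completions
remain to be shown.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Call a monic polynomial \emph{admissible} if it has odd degree or is of the form $X^4-c^2$,
with $c$ in the field under consideration.
Every algebraic field satisfies the following.
\begin{enumerate}
\item[(R)] For every admissible $h$ and every $\varepsilon\neq0$ there are $x,y_1,\dots,y_5$ with
$$
 y_1^2+\dots+y_5^2+\varepsilon^{-2}h(x)^2=1.
$$
\end{enumerate}
Indeed, $h$ is admissible over some subfield $K$ which is a number field containing $\varepsilon$.
By (F2), the sum of five squares is anisotropic only at the real places of $K$,
and there $h$ has a zero. So Lemma \ref{lem:HM} applies.

For each degree of $h$, (R) is a sentence in the language of rings, so it holds in $F$.
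For the given ordering of $F$, the equation in (R) implies $|h(x)|\leq|\varepsilon|$.
Admissible polynomials over $\hat F$ can be approximated by admissible polynomials
of the same degree over $F$,
so they all have zeros in $\hat F$ by Lemma \ref{lem:zero}.
For $c>0$, a zero of $X^4-c^2$ in $\hat F$ is a square root of $c$.
Thus in $\hat F$ all positive elements are squares and all polynomials of odd degree have zeros,
which means that $\hat F$ is real closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $v$ be the given $p$-valuation.
Choose a prime number $\ell>\max(v(p),\#Fv)$ and write $\theta=\theta_{p,\ell}$.
For $n\geq2$ and $\mathbf{c}=(c_0,\dots,c_{n-2})$ put $h_\mathbf{c}=X^n+X^{n-1}+\sum_ic_iX^i$.
The following statements can be expressed by sentences in the language of rings.
\begin{enumerate}
\item[(Z$_n$)] For every $y\neq0$ there is $x\neq0$ such that $\theta$ holds for
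$$
 yx^n\quad\text{and}\quad p^n(yx^n)^{-1}.
$$
\item[(H$_n$)] For every $\mathbf{c}$ and every $\varepsilon\neq0$
there are $x,u_0,\dots,u_{n-2}$ such that $\theta$ holds for
$$
 u_0,\ \dots,\ u_{n-2}\quad\text{and}\quad
 \varepsilon^{-1}\Big(1-\sum_iu_ic_i\Big)h_\mathbf{c}(x).
$$
\end{enumerate}

We claim that they hold in every algebraic field $A$.
Let $K\subseteq A$ be a number field containing the given $y$,
respectively $\mathbf{c}$ and $\varepsilon$.
By Proposition \ref{prop:key}(1), it suffices to choose the unknowns in $K$
so that the displayed elements are $p$-integral.
At each of the finitely many places $\mfp$ of $K$ above $p$ this is an open condition,
so by (F1) it is enough to satisfy it in each $K_\mfp$ separately.
For (Z$_n$), take $x$ with $0\leq v_\mfp(yx^n)<n$, where $v_\mfp$ has value group $\mathbb{Z}$.
For (H$_n$) there are two cases.
If $v_\mfp(c_i)>0$ for all $i$, let $x$ be a zero of $h_\mathbf{c}$, which exists by Hensel's lemma,
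and let all $u_i$ be $0$.
If $v_\mfp(c_j)\leq0$ for some $j$, let $u_j=c_j^{-1}$ and let all other unknowns be $0$.
In both cases the $u_i$ are integral and the last displayed element is $0$.
This proves the claim.

Hence (Z$_n$) and (H$_n$) hold in $F$,
where $\theta(w)$ implies $v(w)\geq0$ by Proposition \ref{prop:key}(2).
For $y\in F^\times$, (Z$_n$) gives $x\in F^\times$ with
$$
 0\leq v(y)+nv(x)\leq nv(p),
$$
so $v(y)\in n\cdot vF+\mathbb{Z}$. Therefore $v\hat F=vF$ is a $\mathbb{Z}$-group.

Next let $\varepsilon\in F^\times$, and let $\mathbf{c}\in F^{n-1}$ satisfy $v(c_i)>0$ for all $i$.
For $x$ and the $u_i$ as in (H$_n$), the element $1-\sum_iu_ic_i$ has value $0$,
and so $v(h_\mathbf{c}(x))\geq v(\varepsilon)$.
Elements of $\hat F$ of positive value can be approximated by elements of $F$ of positive value,
so Lemma \ref{lem:zero} shows that $h_\mathbf{d}$ has a zero in $\hat F$
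for every $\mathbf{d}\in\hat F^{n-1}$ with all $v(d_i)>0$.
Thus $\hat F$ is henselian by (F3), and $p$-adically closed by (F4).
\end{proof}

\begin{Remark}
At no point did we have to determine the set defined by $\theta_{p,\ell}$:
the two implications of Proposition \ref{prop:key} suffice
because $\theta_{p,\ell}$ occurs only positively in (Z$_n$) and (H$_n$).
The longer route of \cite{ADF} also gives information beyond Theorem \ref{thm:main},
namely a transfer of denseness for arbitrary fields with finite Pythagoras or $p$-Pythagoras number
\cite[Corollary 6.5]{ADF}, which we do not address here.
\end{Remark}

\end{document}
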